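\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,dsfont,cite}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\tr}{tr}
\newcommand{\one}{\mathds{1}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\step}[1]{\medskip\noindent\underline{\bf #1}\par\nopagebreak\smallskip}

\title{\bf Linear entropy in multipartite systems:\\ monogamy in any dimension and the limits of linear inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Tsallis-2 (or linear) entropies of the parts of a quantum system, and hence the concurrences of its bipartitions, constrain one another. Their linear relations have recently been determined for three parties, where they define a polytope. In this work we treat an arbitrary number of parties of arbitrary dimensions. First, we prove a monogamy relation of Coffman--Kundu--Wootters form for differences of linear entropies. It contains the triangular inequality for squared concurrences and the new three-party inequalities of Morelli and Huber. It also shows that the linear entropy obeys Han's inequality, in spite of violating strong subadditivity, and we find all the states that saturate the latter. For every number $n\geq5$ of parties it gives a new facet of the convex hull of the entropy vectors. Second, we prove that this hull is not a polytope for $n\geq 20$, which answers a question of Morelli and Huber. For that many parties, no finite list of linear inequalities implies all the others.
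\end{abstract}

\tableofcontents

\section{Introduction}

Much of what is known about the entanglement of a composite system comes from the entropies of its parts. The simplest of these is the Tsallis-2 or linear entropy, $S(\rho)=1-\tr\rho^2$. It can be measured on two copies of the state and, for a part of a pure state, it equals half the squared concurrence. For two parties it is subadditive \cite{Audenaert}, which amounts to a triangular inequality for squared concurrences.

With more parties the usual tool, strong subadditivity, is not available \cite{PetzVirosztek}. Bernal, Casas and Moreno \cite{BCM} used the concurrence vector to obtain a softened version of it, together with other relations. They also proved, with the help of computer algebra, that subadditivity is saturated only when one of the two parts is pure. Their linear relations follow from the positivity of projectors on two copies, so they are combinations of the shadow inequalities of Rains \cite{Rains,EHGS}. Further constraints are known when the local dimensions are fixed \cite{MKESH,WyderkaGuhne,SGM}. In arbitrary dimension, the strongest result that we know of is due to Morelli and Huber \cite{MorelliHuber}. They proved that every three-party state satisfies
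\be
S_{12}+S_{13}+S_{23}\geq 2S_{123}\,,\qquad
S_{12}+S_{13}+S_{23}+S_{123}\geq S_1+S_2+S_3\,,
\label{MH}
\ee
where the subscripts label reduced states. They also showed that these relations, their images under purification, the shadow inequalities and $S\leq1$ imply every linear inequality for three parties. They left two questions open: whether there is a unifying method behind inequalities such as (\ref{MH}), and whether a finite description exists for more parties.

Here we give one argument that yields both relations (\ref{MH}) and extends them to any number of parties, and we answer the second question in the negative. Section \ref{sec:prelim} fixes the notation. In section \ref{sec:meas} we bound differences of overlaps by the information gained in a local measurement. In section \ref{sec:mono} we deduce our first main result: every state of parties $0,1,\dots,n$, whatever their dimensions, satisfies
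\be
\sum_{k=1}^n\big[\max(S_0,S_k)-S_{0k}\big]_+\ \leq\ S_0\,,
\label{main}
\ee
where $[x]_+=\max(x,0)$. In section \ref{sec:han} we obtain from it Han's inequality and a new family of facets, and we extend the saturation theorem of ref.~\cite{BCM} from two parties to $n$ (the proof is in Appendix \ref{app:eq}). Section \ref{sec:poly} contains the second main result, namely that no finite list of linear inequalities is complete for $n\geq20$. Its technical part is given in Appendix \ref{app:test}. We conclude in section \ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $\rho$ be a state, pure or mixed, on ${\cal H}={\cal H}_1\otimes\cdots\otimes{\cal H}_n$. The dimensions are finite and otherwise arbitrary. An extra party, when present, has the label $0$. For $I\subset[n]=\{1,\dots,n\}$ we write $\bar I$ for the complement, $\rho_I$ for the reduced state and
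\be
S_I=S_I(\rho)=1-\tr\rho_I^2\,,\qquad S_\emptyset=0\,.
\ee
If $\rho$ is pure, then $S_I=S_{\bar I}=\frac12C^2_{I|\bar I}$, where $C_{I|\bar I}$ is the concurrence. For operators, $\|\cdot\|$ is the Hilbert--Schmidt norm.

We call $(S_I)_{I\neq\emptyset}$ the entropy vector of $\rho$. Let ${\cal T}_n$ be the closure of the set of entropy vectors of $n$-party states of all dimensions, and ${\cal L}_n$ its convex hull. Both sets are compact. A linear inequality, in which we always allow a constant term, holds for all states {\em iff} it holds on ${\cal L}_n$. Thus a finite complete list of such inequalities exists {\em iff} ${\cal L}_n$ is a polytope.

\subsection{Permutations and shadow inequalities}

Let $P_k$ exchange the two copies of party $k$ in ${\cal H}\otimes{\cal H}$, and let $P_I=\prod_{k\in I}P_k$. Then
\be
\tr\big[P_I\,(\rho\otimes\sigma)\big]=\tr\rho_I\sigma_I\,.
\label{swap}
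\ee
For a pure state $\psi$, the concurrence vector of ref.~\cite{BCM} is $(\one-P_I)(\psi\otimes\psi)$. The joint eigenprojectors of the $P_k$ and their probabilities are
\be
\Pi_T=\prod_{k\in T}\frac{\one-P_k}{2}\prod_{k\notin T}\frac{\one+P_k}{2}\,,\qquad
p_T=\tr\big[\Pi_T(\rho\otimes\rho)\big]=\frac1{2^n}\sum_{I}(-1)^{|I\cap T|}(1-S_I)\,.
\ee
The conditions $p_T\geq0$ are the shadow inequalities. Conversely, $S_I$ is twice the sum of the $p_T$ with $|I\cap T|$ odd. For a pure state, $p_T=0$ whenever $|T|$ is odd. In general, $p_T=0$ {\em iff} $\Pi_T$ annihilates $V\otimes V$, where $V$ is the support of $\rho$.

\subsection{An expression for qubits}

On $m$ qubits we will use the non-degenerate bilinear form
\be
\omega(u,v)=u^{\rm T}\epsilon^{\otimes m}v\,,\qquad \epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\ee
which is antisymmetric for odd $m$. A Pauli string $E$ is a tensor product of matrices $\one,X,Y,Z$. Its support is the set of factors different from $\one$, and its weight $|E|$ is their number. The matrices $\epsilon,\epsilon X,\epsilon Y,\epsilon Z$, divided by $\sqrt2$, are orthonormal. The first is antisymmetric and the other three are symmetric. Hence
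\be
\omega(Eu,v)=(-1)^{|E|}\omega(u,Ev)\,,\qquad
\|\Pi_T(u\otimes v)\|^2=\frac1{2^{m}}\sum_{{\rm supp}\,E=\bar T}|\omega(u,Ev)|^2\,.
\label{pauli}
\ee

\section{Connection between overlaps and local measurements}\label{sec:meas}

In this section $\rho$ and $\sigma$ are states of two parties, $0$ and $k$. Suppose that party $k$ of $\rho$ is measured in an orthonormal basis $\{|a\rangle\}$. The outcome $a$ occurs with probability $w_a$ and leaves party $0$ in a state $r_a$ (outcomes of zero probability are omitted). Since $\sum_aw_ar_a=\rho_0$, the mean decrease of the entropy of party $0$ is
\be
S(\rho_0)-\sum_aw_aS(r_a)=\sum_aw_a\|r_a-\rho_0\|^2\,.
\label{gain}
\ee
Let $J(\rho)$ be the maximum of (\ref{gain}) over all bases. This is a linear-entropy version of the classical correlation of Henderson and Vedral \cite{HV}, of the kind used in ref.~\cite{OV}. We compare it with the bilinear quantities
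\be
f_k(\rho,\sigma)=\tr\rho_{0k}\sigma_{0k}-\tr\rho_0\sigma_0\,,\qquad
g_k(\rho,\sigma)=\tr\rho_{0k}\sigma_{0k}-\tr\rho_k\sigma_k\,.
\ee
The two estimates that we need are
\begin{align}
f_k(\rho,\sigma)&\leq\sqrt{J(\rho)J(\sigma)}\qquad\text{in all dimensions},\label{fJ}\\
g_k(\rho,\sigma)&\leq\sqrt{J(\rho)J(\sigma)}\qquad\text{if party $0$ is a qubit}.\label{gJ}
\end{align}

To prove (\ref{fJ}) we choose a basis in which both states give the {\em same} probabilities $w_a$. Such a basis exists because $\rho_k-\sigma_k$ is traceless, so its diagonal vanishes in the Fourier transform of an eigenbasis. (Bases with vanishing diagonal were used for a different purpose in ref.~\cite{Walgate}.) Let $r_a$ and $s_a$ be the conditional states for $\rho$ and $\sigma$, and let $D_a=\one\otimes|a\rangle\langle a|$. We have $\|\sqrt\rho D_a\sqrt\sigma\|^2=\tr (D_a\rho D_a\sigma)=w_a^2\tr r_as_a$. The triangle inequality and the convexity of the square give
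\be
\tr\rho\sigma=\Big\|\sum_a\sqrt\rho\,D_a\sqrt\sigma\Big\|^2
\leq\Big(\sum_aw_a\sqrt{\tr r_as_a}\Big)^2\leq\sum_aw_a\tr r_as_a\,.
\ee
Subtracting $\tr\rho_0\sigma_0$ we get
\be
f_k(\rho,\sigma)\leq\sum_aw_a\tr\big[(r_a-\rho_0)(s_a-\sigma_0)\big]\,,
\ee
and (\ref{fJ}) follows from the Cauchy--Schwarz inequality.

To prove (\ref{gJ}) we take the $Z$ axis of the qubit orthogonal to the Bloch vectors of both $\rho_0$ and $\sigma_0$. Write
\be
\rho=\tfrac12\big(\one\otimes N_0+X\otimes N_1+Y\otimes N_2+Z\otimes N_3\big)\,,
\ee
and likewise for $\sigma$ with matrices $M_\mu$. Then $N_0=\rho_k$, $M_0=\sigma_k$ and $\tr N_3=\tr M_3=0$. With $t_\mu=\tr N_\mu M_\mu$,
\be
g_k(\rho,\sigma)=\tfrac12(-t_0+t_1+t_2+t_3)\,,\qquad
0\leq\tr(Z\rho Z\sigma)=\tfrac12(t_0-t_1-t_2+t_3)\,.
\ee
Adding these relations gives $g_k\leq t_3\leq\|N_3\|\,\|M_3\|$. Now measure party $k$ of $\rho$ in an eigenbasis of $N_3$. The eigenvalues are $\nu_a=w_a\tr[Z(r_a-\rho_0)]$, so
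\be
J(\rho)\geq\sum_a\frac{\nu_a^2}{2w_a}\geq\frac12\Big(\sum_a|\nu_a|\Big)^2\geq\sum_a\nu_a^2=\|N_3\|^2\,.
\ee
The first two steps are Cauchy--Schwarz inequalities. The third holds because $\tr N_3=0$, so that the positive and the negative eigenvalues each contribute half of $\sum_a|\nu_a|$. In the same way $J(\sigma)\geq\|M_3\|^2$, which proves (\ref{gJ}).

The reason for keeping two different states is that the estimates then pass to mixtures. If $\rho=\sum_xw_x\rho^x$ and $\sigma=\sum_yw'_y\sigma^y$ are {\em arbitrary} convex decompositions, bilinearity gives
\be
f_k(\rho,\sigma)\leq\sum_{x,y}w_xw'_y\sqrt{J(\rho^x)J(\sigma^y)}
\leq\Big(\sum_xw_xJ(\rho^x)\Big)^{1/2}\Big(\sum_yw'_yJ(\sigma^y)\Big)^{1/2}.
\label{mix}
\ee
The same holds for $g_k$ when party $0$ is a qubit.

\section{Monogamy inequalities}\label{sec:mono}

Let now $\rho$ and $\sigma$ be any two states of the parties $0,1,\dots,n$, and let $F$ and $G$ be disjoint subsets of $[n]$. We are going to prove that
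\be
\sum_{k\in F}f_k(\rho,\sigma)+\sum_{k\in G}g_k(\rho,\sigma)\ \leq\ \sqrt{S_0(\rho)\,S_0(\sigma)}\,.
\label{two}
\ee
We will remove the parties one at a time by measuring them. This way of deriving monogamy comes from Koashi and Winter \cite{KW} and Yang \cite{Yang}, and was used for qubits in ref.~\cite{OV}. The new ingredients are the estimates of the previous section.

\step{The terms $f_k$}

Starting from $\rho$, measure the parties of $F$ in some fixed order. When the turn of party $k$ comes, the earlier outcomes form a record $x$, with probability $w_x$ and conditional state $\rho^x$. Measure $k$ in a basis that attains $J(\rho^x_{0k})$. This lowers the mean entropy of party $0$ by
\be
\delta_k(\rho)=\sum_xw_xJ(\rho^x_{0k})\,.
\ee
If $\delta_*(\rho)\geq0$ is the mean entropy of party $0$ after the last measurement, then
\be
\sum_{k\in F}\delta_k(\rho)+\delta_*(\rho)=S_0(\rho)\,.
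\label{budget}
\ee
We do the same, independently, for $\sigma$. The earlier measurements do not act on $0$ or $k$, so $\sum_xw_x\rho^x_{0k}=\rho_{0k}$. Therefore Eq.~(\ref{mix}) applies and gives
\be
f_k(\rho,\sigma)\leq\sqrt{\delta_k(\rho)\,\delta_k(\sigma)}\qquad(k\in F)\,.
\label{fdelta}
\ee

\step{The terms $g_k$}

Next we show that, for any two states,
\be
\sum_{k\in G}g_k(\rho,\sigma)\leq\sqrt{S_0(\rho)\,S_0(\sigma)}\,.
\label{gsum}
\ee
If party $0$ is a qubit, we run the previous procedure on the parties of $G$. Then (\ref{fdelta}) holds for $g_k$, and (\ref{gsum}) follows from (\ref{budget}) and Cauchy--Schwarz.

For general dimension, we use (\ref{swap}) to write
\be
g_k(\rho,\sigma)=-\tr\big[(\one-P_0)P_k\,(\rho\otimes\sigma)\big]\,,\qquad
S_0(\rho)=\tr\big[(\one-P_0)(\rho\otimes\rho)\big]\,.
\ee
We take these expressions as the definitions for unnormalized positive operators. By homogeneity, the qubit case of (\ref{gsum}) holds for such operators too. Fix an orthonormal basis of ${\cal H}_0$, let $\Lambda_{ij}$ project on the span of $|i\rangle$ and $|j\rangle$, and put $\rho^{ij}=\Lambda_{ij}\rho\Lambda_{ij}$. The vectors $|ij\rangle-|ji\rangle$ with $i<j$ are an orthogonal basis of the antisymmetric subspace, so
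\be
\one-P_0=\sum_{i<j}(\Lambda_{ij}\otimes\Lambda_{ij})(\one-P_0)(\Lambda_{ij}\otimes\Lambda_{ij})\,.
\ee
Thus both $g_k$ and $S_0$ split into sums over $i<j$, and in each term party $0$ is a qubit. Consequently
\be
\sum_{k\in G}g_k(\rho,\sigma)=\sum_{i<j}\sum_{k\in G}g_k(\rho^{ij},\sigma^{ij})
\leq\sum_{i<j}\sqrt{S_0(\rho^{ij})S_0(\sigma^{ij})}\leq\sqrt{S_0(\rho)S_0(\sigma)}\,.
\ee

\step{Both kinds of terms}

Let $\rho^x$ and $\sigma^y$ be the conditional states once all the parties of $F$ have been measured. On the parties $\{0\}\cup G$ they average to the marginals of $\rho$ and $\sigma$. Applying (\ref{gsum}) to each pair $\rho^x,\sigma^y$ and averaging as in (\ref{mix}), we find
\be
\sum_{k\in G}g_k(\rho,\sigma)\leq\sqrt{\delta_*(\rho)\,\delta_*(\sigma)}\,.
\ee
We add the inequalities (\ref{fdelta}) to this one and use Cauchy--Schwarz together with (\ref{budget}). The result is Eq.~(\ref{two}).

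\medskip
Now set $\sigma=\rho$, so that $f_k=S_0-S_{0k}$ and $g_k=S_k-S_{0k}$. Put $k$ in $F$ or in $G$ according to which of the two is larger, and leave it out if neither is positive. This proves Eq.~(\ref{main}). For a pure state, and any disjoint subsystems $0,1,\dots,n$, it reads
\be
\sum_{k=1}^n\Big[\max\big(C^2_{0|\bar0},C^2_{k|\bar k}\big)-C^2_{0k|\overline{0k}}\Big]_+\leq C^2_{0|\bar0}\,.
\ee
The triangular inequality discussed in ref.~\cite{BCM} says that {\em each} term on the left is at most $C^2_{0|\bar0}$. We see that the same bound holds for their sum. It is attained whenever one of the states $\rho_{0k}$ is pure.

Twice the $k$-th term of (\ref{main}) is the measurable lower bound of Mintert and Buchleitner \cite{MB} on the squared concurrence of $\rho_{0k}$. When all the parties are qubits, (\ref{main}) therefore follows from the Coffman--Kundu--Wootters inequality \cite{CKW,OV}. That inequality fails for qutrits \cite{Ou}, but Eq.~(\ref{main}) shows that it survives in every dimension for the measurable bound. (A dimension-independent monogamy relation for a different quantity, the negativity of three-party pure states, was recently given in ref.~\cite{Lyu}.)

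Eq.~(\ref{two}) also has an operator form. Its right-hand side is at most $\frac12[S_0(\rho)+S_0(\sigma)]\leq1-\tr\rho_0\sigma_0$. Since $\sigma$ is arbitrary,
\be
\sum_{k\in F}(\rho_{0k}-\rho_0)+\sum_{k\in G}(\rho_{0k}-\rho_k)\ \leq\ \one-\rho_0\,,
\ee
where each marginal is tensored with the identity on the remaining parties. Related operator inequalities for three parties appear in ref.~\cite{MorelliHuber}.

\section{Subadditivity and Han's inequality}\label{sec:han}

Let $\rho$ be any state of the parties $1,\dots,n$, with $n\geq2$, and let party $0$ purify it. Then $S_0=S_{[n]}$ and $S_{0k}=S_{\bar k}$, where $\bar k=[n]\setminus\{k\}$. Eq.~(\ref{two}), with $\sigma=\rho$ and $F=\bar G$, becomes
\be
\sum_{k=1}^nS_{\bar k}\ \geq\ \sum_{k\in G}S_k+(n-1-|G|)\,S_{[n]}\qquad\text{for every }G\subset[n]\,.
\ee
The choices $G=\emptyset$ and $G=[n]$ give
\begin{align}
\sum_{k=1}^nS_{\bar k}&\geq(n-1)\,S_{[n]}\,,\label{han}\\
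\sum_{k=1}^nS_{\bar k}+S_{[n]}&\geq\sum_{k=1}^nS_k\,.\label{star}
\end{align}
For $n=3$ these are exactly the two relations (\ref{MH}).

Eq.~(\ref{han}) is Han's inequality \cite{Han}, and for $n=2$ it is subadditivity. For the Shannon and von Neumann entropies it is derived from strong subadditivity, and a version for classical Tsallis entropies is given in ref.~\cite{FMM}. We find that it holds for the quantum linear entropy, where strong subadditivity fails. Applying it to every subset of $m$ parties shows that the mean entropy per party, $\frac1m\binom nm^{-1}\sum_{|I|=m}S_I$, does not increase with $m$.

The proof also identifies the saturating states. In Appendix \ref{app:eq} we show that
\be
\sum_{k=1}^nS_{\bar k}=(n-1)\,S_{[n]}\quad\iff\quad\text{at most one of }S_1,\dots,S_n\text{ is non-zero}.
\label{equality}
\ee
The case $n=2$ is the saturation theorem of ref.~\cite{BCM}. No computer algebra is needed.

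\medskip
Let us now show that {\em for every $n\geq5$, Eq.~(\ref{star}) defines a facet of ${\cal L}_n$}. Take a partition of $\{0,1,\dots,n\}$, place on each block a GHZ state $d^{-1/2}\sum_i|i\cdots i\rangle$, and let $d\to\infty$. This gives a point of ${\cal T}_n$ with $S_I=0$ if $I$ is a union of blocks and $S_I=1$ otherwise. Suppose that an affine function $\sum_{I\subset[n]}y_I(1-S_I)$ vanishes at all the points of ${\cal L}_n$ that saturate (\ref{star}). The following partitions saturate it, and they impose in turn the conditions on the right:
\be
\begin{array}{ll}
\{0\},\ [n] & y_\emptyset+y_{[n]}=0\,,\\[2pt]
\{0\},\ I,\ \bar I & y_I+y_{\bar I}=0\,,\\[2pt]
\{0,k\},\ \bar k & y_k=y_\emptyset\,,\\[2pt]
\{0,k\},\ I,\ \bar k\setminus I\quad(k\notin I,\ 2\leq|I|\leq n-3)\qquad & y_I=y_{I\cup\{k\}}\,.
\end{array}
\ee
For $n\geq5$, the last line makes $y_I$ constant on the sets with $2\leq|I|\leq n-2$, and the second line makes this constant zero. The function is then $y_\emptyset$ times the difference between the two sides of (\ref{star}). So the saturating points span a hyperplane. The partition with a single block lies outside that hyperplane, which completes the proof.

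A facet inequality is not a positive combination of valid inequalities other than its own multiples. Eq.~(\ref{star}) is not a shadow inequality, since these involve every $S_I$. Nor does it come from an inequality for fewer parties by merging two of $0,1,\dots,n$, since it involves every $S_k$. Hence, for $n\geq5$, it does not follow linearly from the inequalities of refs.~\cite{BCM,Rains,MorelliHuber}, even when they are applied to arbitrary groups of parties.

\section{No finite list of linear inequalities is complete}\label{sec:poly}

One could hope that a few more families like the previous ones would describe ${\cal L}_n$ for every $n$. In this section we prove that, on the contrary,
\be
{\cal L}_n\ \text{ is not a polytope for any }n\geq20\,.
\label{notpoly}
\ee
Let ${\cal Q}_m$ be the convex hull of the compact set of entropy vectors of $m$-qubit states. We first show that ${\cal Q}_4$ is not a polytope. This alone says nothing about ${\cal L}_4$, because states of higher dimension may fill in the curved part. We then show that linear conditions on the entropies can {\em force} a group of five parties to be a qubit.

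We will use two elementary facts. Faces and linear images of polytopes are polytopes. Also, if an affine function is non-negative on a set, its zeros in the convex hull form a face, which is the convex hull of its zeros in the set.

\step{Four qubits}

Consider the face of ${\cal Q}_4$ on which $p_T=0$ for all $|T|\geq3$. Let $\rho$ be a state on this face, with support $V$.

We claim that $\dim V\leq5$. Read each string $x\in\{0,1\}^4$ as a binary integer $N(x)$, and call the leading string of a vector the largest one with non-zero amplitude. By Gaussian elimination, $V$ has a basis with distinct leading strings. Let $u,v\in V$ have leading strings $x,y$. Among the terms $|x'\rangle|y'\rangle$ of $u\otimes v$, only $|x\rangle|y\rangle$ has $N(x')+N(y')=N(x)+N(y)$. Each $P_k$ preserves this sum, so $\Pi_T(u\otimes v)=0$ implies $\Pi_T|x\rangle|y\rangle=0$. But $\Pi_T|x\rangle|y\rangle\neq0$ when $T$ is the set of positions where $x$ and $y$ differ. Hence any two leading strings are at Hamming distance at most $2$.

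There can be at most five such strings. This is a small case of Kleitman's theorem \cite{Kleitman}, which can be checked directly. If all the strings have the same parity there are at most four, one from each antipodal pair. Otherwise every even string of the set is adjacent to every odd one. A string has four neighbours, and two strings share at most two, so the total is at most $1+4$ or $2+2$.

It follows that $S_{1234}\leq4/5$ on the face, with equality only if $\rho$ is $1/5$ times a projector. Let $U$ be the support of $\rho_{234}$. Since $p_{234}+p_{1234}=0$, Eq.~(\ref{pauli}) shows that the three-qubit form $\omega$ vanishes on $U\times U$. As $\omega$ is non-degenerate on $\mathbb C^8$, we get $\dim U\leq4$. Now $V\subset\mathbb C^2\otimes U$, so if $\rho$ is $1/5$ times a projector, the eigenvalues of $\rho_1$ are at most $4/5$. In summary, on this face
\be
S_{1234}\leq\frac45\,,\qquad\text{and}\qquad S_{1234}=\frac45\ \Longrightarrow\ S_1\geq\frac8{25}\,.
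\label{implic}
\ee
If the face had finitely many vertices, (\ref{implic}) would provide a constant $\kappa$ such that
\be
\frac8{25}-S_1\leq\kappa\Big(\frac45-S_{1234}\Big)
\label{false}
\ee
at every vertex, and thus on the whole face. However, consider the mixture of $|0000\rangle$, $|1000\rangle$, $|0100\rangle$, $|0010\rangle$, $|0001\rangle$ with probabilities $\frac15+t,\frac15-t,\frac15,\frac15,\frac15$. It lies on the face, because these strings differ in at most two positions, and it has
\be
\frac45-S_{1234}=2t^2\,,\qquad \frac8{25}-S_1=\frac65\,t+2t^2\,.
\ee
This violates (\ref{false}) for small $t>0$. Hence ${\cal Q}_4$ is not a polytope.

\step{Arbitrary dimensions}

For a state $\rho$ of five parties define
\be
b=\sum_{|T|=3,4}p_T\,,\qquad q=p_{[5]}\,,\qquad c=S_{[5]}-32\,q\,.
\label{bqc}
\ee
These are affine functions of the entropy vector, and $b\geq0$. Let $\tau(\rho)$ be the sum of all the eigenvalues of $\rho$ except the two largest. In Appendix \ref{app:test} we prove the following two statements.

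\begin{itemize}
\item[(i)] {\em Every state supported on the five-qubit error-correcting code has $b=c=0$.}
\item[(ii)] {\em Let $\rho^{(j)}$ be five-party states of any dimensions whose entropy vectors converge, with $b\to0$. Then $\lim c\geq0$. If $\lim c=0$, then $\tau(\rho^{(j)})\to0$.}
\end{itemize}

Divide $5m$ parties into $m$ blocks of five, and let $b_i,c_i$ be the functions (\ref{bqc}) of the $i$-th block. The equation $\sum_ib_i=0$ defines a face of ${\cal L}_{5m}$. By (ii), every $c_i$ is non-negative on it, so the further equation $\sum_ic_i=0$ defines a smaller face ${\cal F}$. Let us project ${\cal F}$ on the coordinates $S_I$ for which $I$ is a union of blocks.

By (i), the image contains ${\cal Q}_m$. Indeed, we can encode each qubit of any $m$-qubit state in one block, and this does not change the entropies.

Conversely, take a point of ${\cal T}_{5m}$ in ${\cal F}$ and a sequence of states whose entropy vectors converge to it. By (ii), $\tau\to0$ for the marginal of each block. Project each block on the two leading eigenvectors of its marginal, and normalize. The projection succeeds with probability tending to one, so the change of the state tends to zero in trace norm. The resulting states are $m$-qubit states, so the image of the point lies in the closed set ${\cal Q}_m$. Since ${\cal F}$ is the convex hull of such points,
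\be
{\cal Q}_m\ \text{ is a linear image of a face of }{\cal L}_{5m}\,.
\ee
For $m=4$ this shows that ${\cal L}_{20}$ is not a polytope. For $n>20$, discarding parties projects ${\cal L}_n$ onto ${\cal L}_{20}$, and (\ref{notpoly}) follows.

\section{Summary and conclusions}\label{sec:concl}

We have obtained two results on the linear entropies of systems with many parties of arbitrary dimensions. Through purification, both are also statements about the squared concurrences of pure states.

The first is the monogamy relation (\ref{main}), with its two-state form (\ref{two}). It bounds a sum of $n$ terms by the same quantity with which the triangular inequality bounds each of them. It gives a common origin to the three-party inequalities of ref.~\cite{MorelliHuber} and extends them to all $n$. One extension is Han's inequality (\ref{han}), whose saturating states are given by (\ref{equality}), in agreement with ref.~\cite{BCM} for $n=2$. The other, Eq.~(\ref{star}), is a facet for every $n\geq5$.

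The second is that the finite description found for three parties has no analogue for twenty or more. The reason is that linear conditions on the entropies can single out qubits, so that the curved geometry of qubit states reappears in the dimension-independent problem. We have not tried to optimize the number $20$. The smallest $n$ for which ${\cal L}_n$ is not a polytope lies between $4$ and $20$, and its value remains open.

\appendix

\section{The equality in Han's inequality}\label{app:eq}

Let $\Delta=\sum_lS_{\bar l}-(n-1)S_{[n]}$. In terms of the purification, $\Delta=S_0-\sum_lf_l$, where $f_l$ is evaluated on two copies of the same state. Fix $k$ and run the procedure of section \ref{sec:mono} with $F=[n]$, measuring party $k$ first. By (\ref{fdelta}), $f_l\leq\delta_l$ for all $l$, and (\ref{budget}) gives
\be
\Delta\geq\delta_k-f_k=J(\rho_{0k})-\big(\tr\rho_{0k}^2-\tr\rho_0^2\big)\,.
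\ee
Measure party $k$ in any basis, and let $r_a$ and $\chi_a$ be the conditional states of $0$ and of $\bar k$. The conditional state of these two systems together is pure, so $\tr r_a^2=\tr\chi_a^2$. Also $\tr\rho_{0k}^2=\tr\rho_{\bar k}^2$. Therefore
\be
\Delta\geq\sum_aw_a\tr\chi_a^2-\tr\rho_{\bar k}^2=\sum_aw_a\|\chi_a-\rho_{\bar k}\|^2\,.
\ee
(For two parties, measurement terms were used to strengthen subadditivity in ref.~\cite{Coles}.)

Suppose that $\Delta=0$. Since the basis is arbitrary, $\langle a|(\rho-\rho_k\otimes\rho_{\bar k})|a\rangle=0$ for every $|a\rangle\in{\cal H}_k$. By polarization, $\rho=\rho_k\otimes\rho_{\bar k}$. This holds for every $k$, so $\rho=\rho_1\otimes\cdots\otimes\rho_n$. For a product state,
\be
\Delta=1-\prod_l(1-S_l)-\sum_kS_k\prod_{l\neq k}(1-S_l)\,.
\ee
This is the probability that at least two out of $n$ independent events, of probabilities $S_1,\dots,S_n$, occur. It vanishes {\em iff} at most one $S_k$ is non-zero. Conversely, a state with at most one non-zero $S_k$ is a product state, so it has $\Delta=0$. This proves (\ref{equality}).

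\section{Forcing a qubit with five parties}\label{app:test}

Here we prove statements (i) and (ii) of section \ref{sec:poly}. It is convenient to purify the five-party state $\rho$ with a sixth party. In terms of the probabilities $p_T(\psi)$ of the resulting pure state $\psi$,
\be
b=\sum_{|T|=4}p_T(\psi)\,,\qquad q=p_{[6]}(\psi)\,,\qquad S_{[5]}=2\sum_{T\ni6}p_T(\psi)\,.
\label{six}
\ee
In particular, $b$ and $q$ are symmetric in the six parties.

\subsection{The five-qubit code}

The code \cite{LMPZ,BDSW} is the two-dimensional space fixed by the cyclic shifts $K$ of $X\otimes Z\otimes Z\otimes X\otimes\one$. Every Pauli string $E$ of weight $1$ or $2$ anticommutes with one of them. Since $|K|=4$, Eq.~(\ref{pauli}) gives, for $u,v$ in the code,
\be
\omega(u,Ev)=\omega(Ku,Ev)=\omega(u,KEv)=-\omega(u,Ev)\,.
\ee
So these amplitudes vanish, and $b=0$ for every state on the code.

Write such a state as $\lambda|u\rangle\langle u|+(1-\lambda)|v\rangle\langle v|$, with $u,v$ orthonormal. The functional $\omega(u,\cdot)$ has norm one. It is invariant under each $K$, so it vanishes on the orthogonal complement of the code. As $\omega(u,u)=0$, we get $|\omega(u,v)|=1$. Hence $32\,q=2\lambda(1-\lambda)=S_{[5]}$, which proves (i).

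\subsection{Six qubits}\label{app:qubits}

We show that a six-qubit state $\psi$ with $b=0$ has $c\geq0$. Consider the rank-one matrix $R=\psi\,\psi^{\rm T}\epsilon^{\otimes6}$, for which $\tr RE=\omega(\psi,E\psi)$, and put $h=\tr R$. By (\ref{pauli}), $q=|h|^2/64$. Moreover, $\tr RE=0$ for $|E|=1,2,3$, because $p_T(\psi)=0$ for $|T|=5,4,3$.

Let $I$ be a pair of parties. Expanding the partial traces of $R$ in Pauli strings,
\be
\tr R_I^2=\frac{h^2}4\,,\qquad \tr R_{\bar I}^2=\frac1{16}\Big(h^2+\sum_{{\rm supp}\,E=\bar I}(\tr RE)^2\Big)\,.
\ee
These two numbers are equal, since $P_I(R\otimes R)=P_{\bar I}(R\otimes R)$. So the last sum is $3h^2$, and
\be
p_I(\psi)=\frac1{64}\sum_{{\rm supp}\,E=\bar I}|\tr RE|^2\geq3q\,.
\ee
Five pairs contain party $6$, so (\ref{six}) gives $S_{[5]}\geq2(15q+q)=32\,q$.

\subsection{Reduction to qubits}\label{app:exact}

Next we show that, in any dimensions, {\em if $b=0$ and $q>0$, every one-party marginal of $\psi$ has rank two.} By symmetry it suffices to treat party $6$. That is, we must show that the support $V$ of $\rho$ has dimension two.

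Consider maps $L=L_1\otimes\cdots\otimes L_5$, with $L_k:{\cal H}_k\to\mathbb C^2$ linear. The map $L\otimes L$ intertwines the projectors $\Pi_T$. Hence $b=0$ and Eq.~(\ref{pauli}) imply
\be
\omega(u,Ev)=0\qquad\text{for }u,v\in LV\text{ and }|E|=1,2\,.
\label{KL}
\ee
Call $L$ admissible if $\omega$ does not vanish identically on $LV$. This is an open condition. Admissible maps exist, because $q>0$ and the forms $L_k^{\rm T}\epsilon L_k$ span the antisymmetric bilinear forms on ${\cal H}_k$.

For admissible $L$, choose $u_1,u_2\in LV$ with $\omega(u_1,u_2)=1$. There are $16$ Pauli strings with $|E|\leq1$. By (\ref{pauli}) and (\ref{KL}), the matrix of $\omega$ on the $32$ vectors $Eu_i$ is block diagonal, with blocks $\pm\epsilon$. So these vectors are a basis of $\mathbb C^{32}$. Given $u\in LV$, subtract a combination of $u_1,u_2$ so that $\omega(u_i,u)=0$ for $i=1,2$. By (\ref{KL}), what remains is $\omega$-orthogonal to the whole basis, and thus it is zero. We conclude that $\dim LV=2$ and that $\omega$ is non-degenerate on $LV$.

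It remains to see that $L$ is injective on $V$. Suppose that $Lv=0$ with $v\in V$. Let $L'$ be an admissible map that differs from $L$ in a single row of one $L_k$. The component of $L'v$ corresponding to the unchanged row is zero, so $Z_kL'v=\pm L'v$. Eq.~(\ref{KL}) for $L'$ then gives $\omega(u,L'v)=0$ for all $u\in L'V$, and hence $L'v=0$. Changing the ten rows one at a time, we find that $L'v=0$ for all $L'$ in a neighbourhood of $L$. Thus $v$ is annihilated by an open set of product functionals, so $v=0$. Therefore $\dim V=2$.

\subsection{Extension to limits of growing dimension}

Statement (ii) needs a version of the previous result that is uniform in the dimensions. Fix a party $k$ of $\psi$. Let $e=\sum_{i<j<l}\lambda_i\lambda_j\lambda_l$, where the $\lambda_i$ are the eigenvalues of its marginal $\psi_k$. This is the expectation of the antisymmetric projector on three copies of party $k$. Since $6e$ is the probability that three independent samples from $(\lambda_i)$ are distinct,
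\be
6e\geq\tau(\psi_k)^2\,.
\label{tail}
\ee

On five copies of the six-party space, let $O$ be $\sum_{|T|=4}\Pi_T$ acting on the first two copies. Let $O'$ be $\Pi_{[6]}$ on the first two copies times the antisymmetric projector on the last three copies of party $k$. Both are orthogonal projectors, and both are linear combinations of local permutations of the copies. Their expectations in $\psi^{\otimes5}$ are $b$ and $qe$.

Suppose first that all the local dimensions are $5$, and fix $\eta>0$. By subsection \ref{app:exact}, $b$ is strictly positive on the compact set of unit vectors with $qe\geq\eta$. So there is a constant $\kappa_\eta$ with $qe\leq\eta+\kappa_\eta b$ for all unit vectors. By homogeneity,
\be
\langle\phi^{\otimes5}|O'|\phi^{\otimes5}\rangle\leq\langle\phi^{\otimes5}|(\eta\one+\kappa_\eta O)|\phi^{\otimes5}\rangle
\qquad\text{for all }\phi\in(\mathbb C^5)^{\otimes6}\,.
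\label{dimfive}
\ee
Now let $\psi$ have arbitrary dimensions. Take $\phi=(W_1\otimes\cdots\otimes W_6)\psi$, where the matrices $W_l:{\cal H}_l\to\mathbb C^5$ have independent standard complex Gaussian entries. The maps $W_l^{\otimes5}$ intertwine the permutations of the copies, and Wick's theorem gives
\be
\mathbb E\,(W_l^\dagger W_l)^{\otimes5}=\sum_{\pi}5^{\,{\rm cycles}(\pi)}\,\pi=\prod_{i=1}^5\Big(5+\sum_{j<i}(j\,i)\Big)\equiv\Omega\,.
\ee
Here $\pi$ runs over the permutations of the five copies, $(j\,i)$ is a transposition, and the factorization is Jucys' identity \cite{Jucys}. The five factors are Hermitian, commute, and have spectrum in $[1,9]$. Thus $\one\leq\Omega\leq9^5\,\one$. Moreover, $\Omega$ commutes with all the permutations, so $\Omega^{\otimes6}$ commutes with $O$ and $O'$. Averaging (\ref{dimfive}) we obtain, in all dimensions,
\be
qe\leq\langle\psi^{\otimes5}|\Omega^{\otimes6}O'|\psi^{\otimes5}\rangle
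\leq\langle\psi^{\otimes5}|\Omega^{\otimes6}(\eta\one+\kappa_\eta O)|\psi^{\otimes5}\rangle
\leq9^{30}(\eta+\kappa_\eta b)\,.
\ee
As $\eta$ is arbitrary, $b\to0$ implies $qe\to0$ along any sequence of states.

Finally, take a sequence as in (ii). If $q\to0$, then $\lim c=\lim S_{[5]}\geq0$. When this limit is zero, $\tau(\rho^{(j)})\leq S_{[5]}\to0$, as required.

If $\lim q>0$, then $e\to0$ for each of the six parties, and by (\ref{tail}) so does $\tau$. For party $6$ this is the statement $\tau(\rho^{(j)})\to0$. It also shows that, up to local isometries, the distance between the purifications and the set of six-qubit states tends to zero. By compactness, the limiting entropy vector is that of a six-qubit state with $b=0$. Subsection \ref{app:qubits} then gives $\lim c\geq0$, which completes the proof of (ii).

\end{document}
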